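# Lepton flavor violating processes $l_i\to l_j\nu\bar\nu$ in topcolor-assisted technicolor and deconstructed hypercharge models with arbitrary lepton mixing

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the lepton flavor violating (LFV) decays $l_i\to l_j\nu\bar\nu$ in topcolor-assisted technicolor (TC2) models, and more generally when hypercharge descends from a network of $U(1)$ groups that separates the third family from the other two. The number of $Z'$ bosons, their couplings, the position of the Higgs field in the network and the lepton mixing are arbitrary. A maximum principle fixes the signs of the photon-like and $Z$-like parts of the LFV interaction, and the leading logarithms have the same signs. No cancellation can therefore hide $\mu$–$e$ conversion. At leading-logarithmic accuracy, the LFV branching ratio of $\mu\to e\nu\bar\nu$, summed over neutrino flavors, is at most about four times the conversion ratio in gold, and so lies below $3.1\times10^{-12}$. The corresponding tau limit is $1.1\times10^{-5}$. In TC2 models the muon limit becomes $2.0\times10^{-12}$. This is a thousand times below the earlier limit, which required a special mixing pattern. With that pattern, the limit on $\tau\to l_j\nu_\tau\bar\nu_\tau$ also falls by a factor of a thousand.

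---

The standard model (SM) conserves $L_e$, $L_\mu$ and $L_\tau$ separately, but neutrino oscillations [1] show that nature does not. Neutrino masses alone give unobservably small LFV rates for charged leptons, so any signal would point to further interactions. The neutrinoless processes $l_i\to l_j\gamma$, $l_i\to3l$ and $\mu$–$e$ conversion in nuclei are all tightly constrained [2].

Much less is known about the decays $l_i\to l_j\nu_a\bar\nu_b$ with non-standard neutrino flavors, which would mimic oscillations at a neutrino source. Model-independent limits on the muon decay amplitudes are about $3\%$ of the SM amplitude [3], allowing branching ratios near $10^{-3}$. The charged partners of the $\nu_\tau\bar\nu_\tau$ channels are kinematically closed, and the tree-level global analysis of Ref. [4] leaves the corresponding operators unconstrained. Loop effects [5] constrain such operators only if cancellations are excluded.

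In TC2 models [6] these decays arise from the exchange of a non-universal $Z'$. Yue and Liu [7] bounded them with $\mu\to3e$, finding $1.96\times10^{-9}$ for $\mu\to e\nu_\tau\bar\nu_\tau$ and $3.42\times10^{-6}$ for $\tau\to l_j\nu_\tau\bar\nu_\tau$. They worked at tree level, omitted $Z$–$Z'$ mixing, and set three flavor mixing factors equal. Rador [8] had noted that $\mu$–$e$ conversion constrains the TC2 mixing angles better than $\mu\to3e$ does. Later studies treat general $Z'$ couplings [9] and particular models of deconstructed hypercharge [10]. We know of no limit on these decays that holds throughout this class of models. In this letter we derive such limits, and show that their coefficients are optimal for the muon and nearly so for the tau.

We consider $N+1$ factors of $U(1)$, or sites, labeled $m=0,\dots,N$. Condensates of charges $(q,-q)$ link pairs of sites and break the group to hypercharge:

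$$
{\cal L}=-\sum_m\frac{B^m_{\mu\nu}B^{m\,\mu\nu}}{4\tilde g_m^2}+\frac12\sum_{m<n}F_{mn}^2(B^m-B^n)^2-\sum_mB^m\cdot J_m .\tag{1}
$$

The links with $F_{mn}\ne0$ form any connected graph, so there are $N$ heavy $Z'$ bosons. The first two families carry their hypercharge at site 0, and the third at site 1. Each Higgs doublet or electroweak condensate sits at any one site, and those at site $m$ supply a fraction $z_m\ge0$ of $v^2$. We study gauge boson exchange at leading order in $1/F^2$ and neglect quark mixing for now.

The hypercharge coupling $g_Y$ defines weights $p_m=g_Y^2/\tilde g_m^2$, with $\sum p_m=1$. The TC2 model is the case $N=1$, with $p_1=\sin^2\theta'$ and $\tan\theta'=g_Y/\sqrt{4\pi k_1}$.

To remove the heavy fields, write $B^m=B+b^m$ with $p\cdot b=0$. There is then no kinetic mixing between $B$ and $b$. At low energy ${\cal L}=\frac12b^T\Delta b-b^TJ$, where

$$(\Delta x)_m=\sum_nF_{mn}^2(x_m-x_n).$$

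Eliminating $b$ gives $-\frac12J^TGJ$. Here $x=Gy$ is the unique solution of

$$
\Delta x=y-p\sum_my_m,\qquad p\cdot x=0 .\tag{2}
$$

The matrix $G$ is symmetric, because $y'^TGy=x'^T\Delta x$.

Let $J_Y$, $J_{em}$ and $J_Z$ be the fermion currents of $Y$, $Q$ and $T_3-s_W^2Q$, and let $J_3$ be the third-family part of $J_Y$. The electroweak mass term $\frac18v^2\sum z_m({\cal Z}-b^m)^2$, with ${\cal Z}=W^3-B$, supplies a current $\frac14z_mv^2{\cal Z}$ at site $m$. The $Z$ field equation gives ${\cal Z}=4J_Z/v^2$. Hence

$$
J_m=d_mJ_3+\delta_{m0}J_Y+z_mJ_Z,\qquad d_m=\delta_{m1}-\delta_{m0}.\tag{3}
$$

Only $J_3$ distinguishes the families, so we need only the vector $x=Gd$. It obeys $\Delta x=d$, and $r\equiv x_1-x_0=x^T\Delta x$ is positive. We can thus write

$$
x_m=r(\phi_m-\sigma),\qquad\phi_0=0,\qquad\phi_1=1,\qquad\sigma=\sum_mp_m\phi_m .\tag{4}
$$

Inserting Eqs. (3) and (4) and using $J_Y+J_Z=c_W^2J_{em}$, we obtain the whole flavor-dependent interaction:

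$$
{\cal L}_{\rm eff}=-r\Big[\tfrac12J_3\cdot J_3+J_3\cdot(hJ_Z-\kappa J_{em})\Big],\qquad h=\sum_mz_m\phi_m,\qquad\kappa=c_W^2\sigma .\tag{5}
$$

Neglecting $Z$–$Z'$ mixing, as in Ref. [7], amounts to setting $h=\sigma$.

The $\phi_m$ are the voltages in a network of conductances $F_{mn}^2$. This picture is akin to Georgi's mechanical analog for moose models, and the next step is the standard maximum principle for networks [11]. For $m\ne0,1$, the equation $(\Delta\phi)_m=0$ makes $\phi_m$ a weighted mean of its neighbors. A maximum above 1 would occur at such a site and be shared by all its neighbors. By connectedness it would reach site 0 or site 1, which is impossible. The same argument excludes a minimum below 0. Thus $0\le\phi_m\le1$, and

$$
0\le h\le1,\qquad\kappa\ge\frac{e^2}{\tilde g_1^2}>0 .\tag{6}
$$

In TC2 models $e^2/\tilde g_1^2=\alpha/(k_1+\alpha/c_W^2)$.

We describe lepton mixing by two arbitrary complex unit vectors $u$ and $w$. In the charged lepton mass basis, with $L_a=(\nu_a,l_a)_L$,

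$$
J_3^\mu\supset-\tfrac12\sum_{a,b}u_au_b^*\,\bar L_a\gamma^\mu L_b-\sum_{a,b}w_aw_b^*\,\bar l_{aR}\gamma^\mu l_{bR}.\tag{7}
$$

In units of $2\sqrt2G_F$, the left- and right-handed $l_i\to l_j$ currents have strengths

$$
\epsilon^L_{ji}=\tfrac12\eta\,u_ju_i^*,\qquad\epsilon^R_{ji}=\eta\,w_jw_i^*,\qquad\eta=\frac{r}{2\sqrt2G_F},\tag{8}
$$

and we put $\epsilon_{ji}^2=|\epsilon^L_{ji}|^2+|\epsilon^R_{ji}|^2$. By Eq. (5), these currents couple to the other fermions with the charges

$$
\begin{aligned}
X^\nu_{ab}&=\tfrac12(h\,\delta_{ab}-u_au_b^*), & X^{l_R}_{ab}&=\xi\,\delta_{ab}-w_aw_b^*,\\
X^{l_L}_{ab}&=(\xi-\tfrac12h)\,\delta_{ab}-\tfrac12u_au_b^*, & \xi&=\kappa+s_W^2h,\\
X^p&=-\kappa+(\tfrac14-s_W^2)h, & X^n&=-\tfrac14h .
\end{aligned}\tag{9}
$$

The last line gives the vector charges of the proton and neutron.

For strong $\tilde g_1$, both $\kappa$ and $h$ can be small at tree level, so loops built from the unsuppressed operator $J_3\cdot J_3$ matter. We impose Eqs. (5) and (6) at a scale $\Lambda\ge1$ TeV, below which only SM fields are present, and use the known one-loop anomalous dimensions [12]. We keep the logarithms that add to $\kappa$ and $h$. We drop non-logarithmic terms and the electroweak corrections of a few percent that multiply coefficients already present.

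Gauge penguins generate couplings of the LFV current to $\partial^\nu B_{\mu\nu}$ and $D^\nu W_{\mu\nu}$. At low momentum only photon exchange survives, so they change $\kappa$ alone. A third-family Weyl fermion $f$ in a closed loop adds

$$
\delta\kappa=\frac{\alpha}{6\pi}N_cY_fQ_f\,{\ell}_f,\qquad{\ell}_f=\ln\frac{\Lambda^2}{m_f^2}.\tag{10}
$$

Summed over a weak multiplet, this has the sign and size of the usual running of $1/\tilde g_1^2$ in Eq. (6). The sum of $N_cY_fQ_f$ over both chiralities is $5/3$ for $t$, $1/6$ for $b$, and $\frac12|u_c|^2+|w_c|^2$ for the charged lepton $l_c$.

Leptons with the chirality of the LFV current also have an exchange contraction, equal to the closed one by a Fierz identity. Since $u_ju_c^*\,u_cu_i^*=u_ju_i^*|u_c|^2$, it has the same flavor structure. The total lepton weight is therefore $2$ for a left-handed current and $5/2$ for a right-handed one, whatever the mixing. Every mass and momentum transfer in the lepton loops is at most $m_\tau$, so each lepton logarithm is at least ${\ell}_\tau$. For both chiralities,

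$$
\kappa\ \ge\ \kappa_0\equiv\frac{e^2}{\tilde g_1^2}+\frac{\alpha}{6\pi}\Big(2{\ell}_\tau+\frac16{\ell}_b+\frac53{\ell}_t\Big).\tag{11}
$$

Below, $\kappa$ denotes the smaller of the two values. The photon penguin has been treated as negligible in TC2 tau decays [13], but for $k_1=1$ it exceeds the tree-level term.

The top Yukawa coupling changes $h$. Let $C_H$, $C_q$ and $C_t$ be the coefficients of a lepton current times the Higgs, $q_{3L}$ and $t_R$ currents. They obey [12]

$$16\pi^2\,\frac{dC_H}{d\ln\mu}=6y_t^2\,(C_H+C_q-C_t).$$

By Eqs. (3) and (4) they are proportional to $\frac12(h-\sigma)$, $\frac16(1-\sigma)$ and $\frac23(1-\sigma)$. Hence $16\pi^2\,dh/d\ln\mu=-6y_t^2(1-h)$. Integrating from any initial value allowed by Eq. (6) gives

$$
1\ \ge\ h\ \ge\ h_0\equiv1-\exp\Big[-\frac{3}{8\pi^2}\int_{m_t}^\Lambda y_t^2\,d\ln\mu\Big].\tag{12}
$$

Both loop effects thus reinforce the signs in Eq. (6). In particular, $\kappa_0$ and $h_0$ have positive lower bounds that do not involve the $Z'$ couplings.

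We now turn to the rates, neglecting final lepton masses. A vector amplitude of unit strength gives the SM width $G_F^2m_i^5/192\pi^3$. Except in the flavor-conserving channel $(a,b)=(i,j)$,

$$
Br(l_i\to l_j\nu_a\bar\nu_b)=\tfrac14B_i\,\epsilon_{ji}^2\,|h\delta_{ab}-u_au_b^*|^2,\tag{13}
$$

with $B_\mu=1$ and $B_\tau=0.178$. The matrix $h-uu^\dagger$ has eigenvalues $h-1,h,h$. The sum over all eight LFV channels therefore satisfies

$$
Br_{ji}\le\tfrac14B_i\,\epsilon_{ji}^2\,S(h),\qquad S(h)=(1-h)^2+2h^2 .\tag{14}
$$

For general mixing, $\mu\to3e$ cannot bound these rates. With $u_e=w_e=0$ it vanishes, while $\tau\to\mu\nu\bar\nu$ does not. In the tree-level setting of Ref. [7] it also vanishes at $|u_e|^2=|w_e|^2=\sin^2\theta'$, where $\mu\to e\nu\bar\nu$ is allowed.

Coherent conversion has no such zero. Its rate is [14]

$$32G_F^2m_\mu^5\sum_{C=L,R}|\epsilon^C_{e\mu}|^2\,\big|X^pV^{(p)}+X^nV^{(n)}\big|^2 .$$

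For gold, $V^{(p)}=0.0974$, $V^{(n)}=0.146$, and the capture rate is $13.07\times10^6\,{\rm s}^{-1}$. With $s_W^2=0.231$, Eq. (9) gives the conversion ratio

$$
CR({\rm Au})\ \ge\ 63.2\,\epsilon_{e\mu}^2\,(\kappa+0.356\,h)^2 .\tag{15}
$$

The two terms in the bracket are non-negative and cannot cancel.

For the tau we use $\tau\to l_jl_a\bar l_a$, choosing $a\in\{e,\mu\}$ to be the flavor with the smaller $|w_a|$. Then

$$\eta|w_a|^2\le\eta|w_ew_\mu|\le\epsilon_{e\mu}.$$

Keep only the helicity configurations in which the pair $l_a\bar l_a$ is right-handed. They do not interfere with the others, and their amplitudes are

$$\epsilon^L_{j\tau}(\xi-|w_a|^2)\qquad\text{and}\qquad\epsilon^R_{j\tau}(\xi-n|w_a|^2).$$

For $a\ne j$ the exchange contraction gives $n=2$. For $a=j$ we have $n=1$, and the second amplitude enters the rate with weight 2, which we lower to 1. Normalization of $u$ and $w$ implies $|\epsilon^L_{j\tau}|\le\eta/4$ and $|\epsilon^R_{j\tau}|\le\eta/2$. The triangle inequality for the two amplitudes then gives

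$$
\sqrt{T_j/B_\tau}\ \ge\ \xi\,\epsilon_{j\tau}-\frac{\sqrt{17}}4\,\epsilon_{e\mu},\qquad T_j=\max_{a=e,\mu}Br(\tau\to l_jl_a\bar l_a).\tag{16}
$$

The muon data thus prevent the mixing from suppressing both tau channels at once.

It remains to maximize over $\kappa$ and $h$. Equations (14)–(16) give ratios that decrease with $\kappa$. At $\kappa=\kappa_0$ they are proportional to $S(h)/(\rho+h)^2$, where $\rho=\kappa_0/0.356$ or $\rho=\kappa_0/s_W^2$. Since $\sqrt S$ is convex, each set $\{h:\sqrt S\le c(\rho+h)\}$ is an interval. The maximum on $[h_0,1]$ is therefore at an endpoint. In all the cases below $\rho\le0.11$ and $h_0\le0.07$, so $\sqrt S/(\rho+h)$ exceeds 5 at $h_0$ and is less than $\sqrt2$ at 1. We arrive at our main results:

$$
Br_{e\mu}\le R_\mu\,CR({\rm Au}),\qquad R_\mu=\frac{(1-h_0)^2+2h_0^2}{253\,(\kappa_0+0.356\,h_0)^2},\tag{17}
$$

$$
Br_{j\tau}\le R_\tau\big(\sqrt{T_j}+0.44\,\epsilon_{e\mu}\big)^2,\qquad R_\tau=\frac{(1-h_0)^2+2h_0^2}{4\,(\kappa_0+s_W^2h_0)^2}.\tag{18}
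$$

The small term $\epsilon_{e\mu}$ is itself bounded by Eq. (15). Neither coefficient depends on the lepton mixing, the number of $Z'$ bosons, the shape of the network or the position of the Higgs field.

To see that these coefficients are sharp, take $N=1$, the Higgs doublet at site 0, $w=(0,0,1)$, and $u_e,u_\mu\to0$. Equations (11), (12), (14) and (15) then become equalities, so $R_\mu$ is attained. In the same model with $u_e=0$,

$$Br(\tau\to3\mu)=B_\tau\epsilon_{\mu\tau}^2\big[\xi^2+2(\xi-h/2)^2\big].$$

For the leading-logarithmic cases below, the second term is less than $12\%$ of the first, so $R_\tau$ is attained to that accuracy.

We can also allow a photon dipole of any origin. Alone, it would give $CR({\rm Au})=3.9\times10^{-3}Br(\mu\to e\gamma)$ [14]. By the triangle inequality, it suffices to add the square root of this quantity to $\sqrt{CR}$.

In the three-lepton rates [15], a dipole $A$ interferes with each contact amplitude $g$ through $8e\,{\rm Re}(Ag^*)$, with the same weight as $|g|^2$. Here $A$ is normalized by $Br(\tau\to l_j\gamma)=384\pi^2B_\tau|A|^2$. Completing the squares replaces $g$ by $g+4eA$. The remainder is positive, since the pure dipole term is at least $32e^2[\ln(m_\tau^2/m_\mu^2)-3]|A|^2>48e^2|A|^2$. It therefore suffices to add $[\frac{\alpha}{6\pi}Br(\tau\to l_j\gamma)]^{1/2}$ to $\sqrt{T_j}$.

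For the numerical values we use the $90\%$ C.L. limits [16, 17]

$$
\begin{gathered}
CR({\rm Au})<7\times10^{-13},\qquad Br(\mu\to e\gamma)<1.5\times10^{-13},\\
T_\mu<1.9\times10^{-8},\qquad T_e<2.5\times10^{-8},\qquad Br(\tau\to l_j\gamma)<4.2\times10^{-8}.
\end{gathered}
$$

The dipole allowance raises the first of these to $7.4\times10^{-13}$. We take $\alpha=1/137$ and $(m_\tau,m_b,m_t)=(1.777,4.18,173)$ GeV. In Eq. (12) we use $y_t\ge0.85$ up to 1 TeV and $y_t\ge0.80$ up to 3 TeV [18]. For $\Lambda=1$ TeV, the bracket in Eq. (11) equals $33.0$. For TC2 models we adopt $k_1\le1$, as in Ref. [7]. The results are shown in Table 1.

| Case | $\kappa_0$ | $h_0$ | $R_\mu$ | $R_\tau$ | $\mu\to e\nu\bar\nu$ | $\tau\to\mu\nu\bar\nu$ | $\tau\to e\nu\bar\nu$ |
|---|---|---|---|---|---|---|---|
| Tree level, $k_1\le1$ | 0.0072 | 0 | 76 | 4800 | $5.7\times10^{-11}$ | $1.1\times10^{-4}$ | $1.4\times10^{-4}$ |
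| Any network and couplings, $\Lambda\ge1$ TeV | 0.0128 | 0.047 | 4.1 | 410 | $3.1\times10^{-12}$ | $8.4\times10^{-6}$ | $1.1\times10^{-5}$ |
| $k_1\le1$, $\Lambda\ge1$ TeV | 0.0200 | 0.047 | 2.7 | 240 | $2.0\times10^{-12}$ | $4.9\times10^{-6}$ | $6.4\times10^{-6}$ |
| $k_1\le1$, $\Lambda\ge3$ TeV | 0.0232 | 0.067 | 1.6 | 150 | $1.2\times10^{-12}$ | $3.0\times10^{-6}$ | $3.9\times10^{-6}$ |

*Table 1: Upper limits on the LFV branching ratios, summed over neutrino flavors, for arbitrary lepton mixing. The last three rows include the leading logarithms.*

The pionic-atom nuclear densities of Ref. [14] would weaken the muon limits by at most a factor of 1.6. The tau limits omit corrections of relative order $m_\mu/m_\tau$. If the chiral $u$ and $d$ quarks contain third-family fractions up to $\delta$, then $X^p$ and $X^n$ increase by at most $11\delta/12$ and $7\delta/12$. The bracket in Eq. (15) then decreases by at most $1.8\,\delta$, which is below one percent in the last three rows for $\delta\sim|V_{td}|^2$.

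The TC2 muon limit in the third row is a thousand times below that of Ref. [7], although it includes all neutrino flavors and assumes no mixing pattern. The tau limits are of the same order as the one in Ref. [7], and the gain there is that they hold for all mixing.

For a direct comparison, we impose the equal mixing factors of Ref. [7]. They imply $\epsilon_{j\tau}=\cot^2\theta'\,\epsilon_{e\mu}$, with $\cot^4\theta'\le9.8\times10^3$. As in that work, we neglect mixing in the flavor-diagonal couplings. Equations (13) and (15) then give $Br(\mu\to e\nu_l\bar\nu_l)\le CR({\rm Au})/32$ for $l=e,\mu$, and each tau branching ratio is $B_\tau\cot^4\theta'$ times the corresponding muon one. All four limits improve, as Table 2 shows.

| Channel | Ref. [7] | This work |
|---|---|---|
| $\tau\to l_j\nu_\tau\bar\nu_\tau$ | $3.42\times10^{-6}$ | $3.5\times10^{-9}$ |
| $\tau\to l_j\nu_l\bar\nu_l$ | $3.49\times10^{-10}$ | $4.0\times10^{-11}$ |
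| $\mu\to e\nu_\tau\bar\nu_\tau$ | $1.96\times10^{-9}$ | $2.0\times10^{-12}$ |
| $\mu\to e\nu_l\bar\nu_l$ | $2\times10^{-13}$ | $2.3\times10^{-14}$ |

*Table 2: Upper limits for equal mixing factors, with $k_1\le1$ and $\Lambda\ge1$ TeV.*

The hierarchy between the channels also changes. For small mixing, the ratio of the $\nu_\tau\bar\nu_\tau$ and $\nu_l\bar\nu_l$ rates is $(1-h)^2/h^2$ rather than $\cot^4\theta'$. The top loop keeps it below about 410, and it drops below one for $h>1/2$.

Non-universal $Z'$ bosons appear whenever hypercharge is split between the third family and the light ones. We have shown that their LFV interactions depend on the network only through an overall strength and two parameters, $\kappa$ and $h$. The signs of these parameters are fixed by a maximum principle and reinforced by SM loops. As a result, $\mu$–$e$ conversion and $\tau\to3l$ bound the decays $l_i\to l_j\nu\bar\nu$ for every lepton mixing. The argument does not cover models that separate the two light families, assign an electroweak condensate hypercharges of opposite sign at different sites, or add scalar LFV operators. Within its scope, the fraction of muon decays with non-standard neutrino flavors is at most a few times $10^{-12}$. This is nine orders of magnitude below the level needed for the LSND excess, an explanation already disfavored on general grounds [19]. These muon decays therefore cannot account for oscillation data, and Eq. (17) will turn any improved conversion limit in gold into a proportionally stronger bound on them.
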